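\documentclass[leqno,11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand\lgc[1]{\mathbf{#1}}
\newcommand\kiv{\lgc{K4}}
\newcommand\dia{\Diamond}
\newcommand\fii{\varphi}
\newcommand\ZZ{\mathbb Z}
\newcommand\p[1]{\langle#1\rangle}
\DeclareMathOperator\dom{dom}
\renewcommand\theenumi{\roman{enumi}}
\renewcommand\labelenumi{\textup{(\theenumi)}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Obs}[Thm]{Observation}
\newtheorem{Cl}{Claim}[Thm]
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\title{Tabularity of transitive modal logics is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that it is undecidable whether a finitely axiomatized transitive modal logic is tabular. This settles the
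tabularity problem for normal extensions of~$\kiv$. Given an instance of the domino problem, we construct a logic that
is tabular if the instance has no solution, and has unbounded depth and width otherwise. Consequently, tabularity,
local tabularity, bounded depth, and bounded width are all $\Sigma^0_1$-complete properties of axioms over~$\kiv$.

The frames we use have branching three and only one reflexive point; if no reflexive point is allowed, tabularity is
known to be decidable. As an application, the dichotomy between membership in $\mathrm{NP}$ and
$\mathrm{PSPACE}$-hardness for unifiability with a constant number of parameters is not effective.
\end{abstract}

\section{Introduction}\label{sec:intro}

Je\v r\'abek~\cite{jer} showed that the complexity of unifiability and admissibility with parameters in transitive
modal logics depends on a few structural properties of the logic: its depth, width, and cluster size. Depth is
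particularly decisive. Unifiability with a constant number of parameters is in~$\mathrm{NP}$ for every logic of bounded
depth, and it is $\mathrm{PSPACE}$-hard, already with two parameters, for every other transitive logic. For the
cluster-extensible logics studied in~\cite{jer}, it is easy to tell which case occurs. One would like to be able to
tell this for any logic given by finitely many axioms.

This leads to an old problem. A logic is \emph{tabular} if it is the logic of a finite frame; for transitive logics,
this means that depth, width, and cluster size are all bounded. The \emph{tabularity problem} over a logic~$L_0$ is to
decide, given a formula~$\fii$, whether the normal extension $L_0\oplus\fii$ is tabular. The classical approach, due to
Kuznetsov, is to describe the \emph{pretabular} logics, that is, the maximal nontabular ones. There are three
pretabular superintuitionistic logics (Maksimova~\cite{maks72}), and five pretabular extensions of~$\lgc{S4}$
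(Maksimova~\cite{maks75a}, Esakia and Meskhi~\cite{em}), whence tabularity is decidable in both cases. It is also
decidable over~$\lgc{GL}$, which has countably many pretabular extensions. Over~$\kiv$, Blok~\cite{blok} found a
continuum of them, so that no such list is available. On the negative side, Chagrov proved that tabularity is
undecidable over~$\lgc K$, and Chagrov and Shehtman~\cite{cs} proved the same for transitive tense logics. We refer
to~\cite[Ch.~12 and~17]{cz} and~\cite{wz} for these results. The case of~$\kiv$ has remained unsolved; it is recorded as
open in the recent paper of Chen and Takahashi~\cite{ct}.

We show that tabularity is undecidable over~$\kiv$. The same reduction applies to local tabularity, which for
transitive logics is equivalent to bounded depth.

Many other properties of transitive logics, such as decidability and the finite model property, are known to be
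undecidable by simulation of Minsky machines (see Chagrov~\cite{chag} and~\cite[Ch.~17]{cz}). In these simulations, the
values of the counters are represented by points of infinite chains. Such chains make the logic nontabular whatever the
machine does. For our purpose, \emph{every} deep frame of the logic has to contain a long computation, and there are
three obstacles to that. First, frames are closed under generated subframes, and the edge of an ordinary grid is a deep
frame that carries no computation. We therefore use a grid without side edges, in which each point sees a triangle.
Second, a transitive relation does not allow us to label a point by letting it see a fixed marker, as all its
predecessors will see the marker too. We encode labels in the local shape of the order instead. Third, frames are
closed under p-morphic images, and every finite irreflexive frame collapses onto a chain. We prevent this by a finite
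rigid frame placed on top of the grid. The main step of the proof shows that finitely many axioms suffice to pass this
rigidity down from each layer of an arbitrary finite frame to the next one.

Some of our tools are standard. The formulas $\alpha(P)$ below are a form of the frame formulas of Jankov and
Fine~\cite{fine-asc}, in the negation-free version that belongs to Zakharyaschev's theory of canonical
formulas~\cite{zakh}, \cite[Ch.~9]{cz}. Naming points by variable-free formulas with the help of an irreflexive chain
and a reflexive point is a familiar device from the work of Chagrov. It is also customary to describe a grid by two
commuting functions.

\subsection{Overview of results}

Our main result is as follows; a more general statement appears as Theorem~\ref{thm:main}.

\begin{Thm}\label{thm:intro}
For each of the following properties, the set of formulas $\fii$ such that $\kiv\oplus\fii$ has the property is
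$\Sigma^0_1$-complete: tabularity, local tabularity, bounded depth, bounded width.
\end{Thm}

In algebraic terms, it is undecidable whether a finite set of equations defines a finitely generated, or a locally
finite, variety of $\kiv$-algebras. Table~\ref{tab:status} puts the result in context.

\begin{table}[ht]
\centering
\renewcommand\arraystretch{1.2}
\begin{tabular}{|c|c|c|}
\hline
base logic&tabularity problem&reference\\
\hline\hline
$\lgc{S4}$, $\lgc{GL}$&decidable&\cite[Ch.~17]{cz}\\
\hline
$\kiv$, $\lgc{K4Grz}$, $\lgc{K4BB}_3$&$\Sigma^0_1$-complete&Theorem~\ref{thm:main}\\
\hline
$\lgc K$&undecidable&Chagrov, see~\cite{wz}\\
\hline
\end{tabular}
\caption{The tabularity problem for normal extensions of some basic logics.}
\label{tab:status}
\end{table}

Section~\ref{sec:prelim} collects the background on frames and tilings. In Section~\ref{sec:grids}, we associate a
finitely axiomatized logic~$L_\tau$ with each tile system~$\tau$. Section~\ref{sec:upper} bounds the depth of~$L_\tau$
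from above in terms of the largest triangle that $\tau$ can tile, and Section~\ref{sec:lower} gives a matching lower
bound. We derive the undecidability results in Section~\ref{sec:undec}, and list some open problems in
Section~\ref{sec:concl}.

\section{Preliminaries}\label{sec:prelim}

Our general reference is Chagrov and Zakharyaschev~\cite{cz}. A \emph{logic} is a normal extension of~$\kiv$, and a
\emph{frame} is a transitive Kripke frame $\p{W,<}$. If $u<v$, we say that $u$ \emph{sees}~$v$, or that $v$ is a
\emph{successor} of~$u$, or \emph{above}~$u$. We write $u\le v$ if $u<v$ or $u=v$, and $W_u$ denotes the rooted subframe
$\{v:u\le v\}$. We abbreviate $\Box^+\fii=\fii\land\Box\fii$ and $\dia^+\fii=\fii\lor\dia\fii$.

By a \emph{poset} we mean an irreflexive frame. In a frame without proper clusters, $v$ is a \emph{child} of~$u$ if
$u<v$, $u\ne v$, and there is no $w\notin\{u,v\}$ such that $u<w<v$. Such a frame has \emph{branching} at most~$b$ if
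every point has at most $b$ children. The \emph{depth} of a finite frame is the largest number of clusters in a chain,
and the \emph{width} of a rooted frame is the largest size of an antichain. A logic has depth (width) at most~$d$ if it
proves the standard axiom that bounds depth (width) by~$d$. It is \emph{locally tabular} if it has only finitely many
nonequivalent formulas in any finite set of variables.

\begin{Thm}\label{thm:known}
Let $L$ be a logic.
\begin{enumerate}
\item $L$ is locally tabular iff it has bounded depth. In this case, it has the finite model property.
\item If all finite $L$-frames have depth at most~$d$, then $L$ has depth at most~$d$.
\end{enumerate}
\end{Thm}

Part~(i) is due to Segerberg~\cite{seg} and Maksimova~\cite{maks75b}; see \cite[Thm.~12.21]{cz}. Part~(ii) follows from
the well-known structure of finitely generated canonical frames (Fine~\cite{fine-k4}; see \cite[Ch.~8 and~10]{cz}): the
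points of depth at most $d+1$ form a finite generated subframe, which is an $L$-frame, and every other point sees a
point of depth $d+1$. Combining the two parts, we obtain:

\begin{Cor}\label{cor:tab}
If the finite rooted $L$-frames have bounded size, then $L$ is tabular.\qed
\end{Cor}

\subsection{Plain subreductions}

\begin{Def}\label{def:plain}
Let $W$ be a frame, $v\in W$, and $P$ a finite poset with root~$o$. A \emph{plain subreduction} of $\p{W,v}$ onto~$P$
is a partial map $f\colon W_v\to P$ such that $f(v)=o$, and for all $u,u'\in W_v$ and $a\in P$:
\begin{enumerate}
\item if $u<u'$ and $u'\in\dom f$, then $u\in\dom f$ and $f(u)<f(u')$;
\item if $u\in\dom f$ and $f(u)<a$, then $f(u')=a$ for some $u'>u$.
\end{enumerate}
\end{Def}

Thus, $f$ is a p-morphism defined on a downward closed part of~$W_v$. Take a variable $p_a$ for each $a\in P$, put
$q=\bigvee_{a\in P}p_a$, and let $\alpha(P)$ be the negation of
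\[p_o\land\Box^+\Bigl((\dia q\to q)\land\bigwedge_{a\ne b}(p_a\to\neg p_b)\land\bigwedge_{a<b}(p_a\to\dia p_b)
  \land\bigwedge_{a\not<b}(p_a\to\neg\dia p_b)\Bigr).\]
The last conjunction includes the pairs with $a=b$. Reading $p_a$ as the set $f^{-1}[a]$, we get:

\begin{Obs}\label{obs:alpha}
The formula $\alpha(P)$ is false at~$v$ under some valuation in~$W$ iff there is a plain subreduction of $\p{W,v}$
onto~$P$.\qed
\end{Obs}

The next simple property will be used throughout.

\begin{Lem}\label{lem:child}
Let $f$ be a plain subreduction of $\p{W,v}$ onto~$P$, where $W$ has no proper clusters, and let $u\in\dom f$. Then
every child of $f(u)$ in~$P$ is the image of a child of~$u$.
\end{Lem}
\begin{proof}
Let $a$ be a child of~$f(u)$, and take $u'>u$ such that $f(u')=a$. Clearly, $u'\ne u$. If $u<w<u'$, then $w\in\dom f$
and $f(u)<f(w)<a$, which is impossible. Thus, $u'$ is a child of~$u$.
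\end{proof}

\subsection{Tilings}

A \emph{tile system} is given by a number $h\ge1$ and a set $\tau\subseteq\{1,\dots,h\}^3$. A \emph{$\tau$-triangle of
size~$N$} is a function $c\colon\{\p{a,b}\in\omega^2:a+b\le N\}\to\{1,\dots,h\}$ such that
\[\p{c(a,b),c(a+1,b),c(a,b+1)}\in\tau\qquad\text{whenever }a+b<N.\]
Let $N(\tau)\in\omega\cup\{\infty\}$ be the supremum of the sizes of $\tau$-triangles.

A set of Wang tiles gives a tile system, consisting of the triples in which the second tile matches the first on the
east, and the third matches the first on the north. By compactness, the tiles can tile the plane iff $N(\tau)=\infty$.
Berger's reduction of the halting problem to the domino problem therefore yields:

\begin{Thm}[Berger~\cite{berger}]\label{thm:berger}
The set of tile systems $\tau$ such that $N(\tau)<\infty$ is $\Sigma^0_1$-complete.
\end{Thm}

\section{Grids and their axioms}\label{sec:grids}

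Until the end of Section~\ref{sec:lower}, we fix a tile system $\tau\subseteq\{1,\dots,h\}^3$. We add a blank
label~$0$, and put
\[\tau^+=\tau\cup\{\p{i,0,0}:1\le i\le h\}.\]
Notice that no triple in~$\tau^+$ begins with~$0$. We will use the constants
\[s=2h+1,\qquad k=s+3,\qquad m=(k+1)s.\]

\subsection{Labelled grids}

\begin{Def}\label{def:grid}
A \emph{labelling} is a function $\lambda\colon\ZZ^2\to\{0,\dots,h\}$. The \emph{grid}~$G_\lambda$ is the poset whose
points are the \emph{nodes}~$g_{j,n}$ and the \emph{tags}~$t_{j,n}$ for $j,n\in\ZZ$, ordered by the transitive closure
of
\begin{equation}\label{eq:edges}
g_{j,n}<g_{j,n-1},\qquad g_{j,n}<g_{j+1,n-1},\qquad g_{j,n}<t_{j+\lambda(j,n),\,n-s},\qquad t_{j,n}<g_{j,n}.
\end{equation}
The \emph{rank} of a point is given by $\rho(g_{j,n})=n$ and $\rho(t_{j,n})=n+1$. The \emph{target} of $t_{j,n}$
is~$g_{j,n}$. For a node $u=g_{j,n}$ and $a,b\in\omega$, we write
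\[\lambda(u)=\lambda(j,n),\qquad u[a,b]=g_{j+b,\,n-a-b},\qquad u^*=t_{j+\lambda(u),\,n-s}.\]
The node $u$ is \emph{correct} if $\p{\lambda(u),\lambda(u[1,0]),\lambda(u[0,1])}\in\tau^+$.
\end{Def}

The target of~$u^*$ is $u[s-\lambda(u),\lambda(u)]$. Thus, the tag of~$u$ records the label of~$u$ by pointing to one
of the $s+1$ nodes that $u$ sees $s$~rows above. Since $\lambda(u)<s/2$, it also distinguishes left from right.

Each edge in~\eqref{eq:edges} lowers the rank by $1$ or by $s-1\ge2$. If $u$ is a node of rank~$n$, then $u^*$ has rank
$n-s+1$, while all tags above $u[1,0]$ or $u[0,1]$ have rank at most $n-s$. It follows that \eqref{eq:edges} is exactly
the child relation. That is, a node~$u$ has the three children $u[1,0]$, $u[0,1]$,~$u^*$, and the only child of a tag is
its target.

\begin{Def}\label{def:permitted}
A finite rooted poset~$P$ is \emph{permitted} if there is a labelling~$\lambda$ and a plain subreduction of
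$\p{G_\lambda,v}$ onto~$P$, where $v$ is a tag or a correct node. Otherwise, $P$ is \emph{forbidden}.
\end{Def}

\begin{Lem}\label{lem:local}
For $v\in G_\lambda$, let $V(v)=\{u\ge v:\rho(u)\ge\rho(v)-k(s-1)\}$. If $P$ has depth at most $k+1$, then the plain
subreductions of $\p{G_\lambda,v}$ onto~$P$ are exactly those of $\p{V(v),v}$. Consequently, given $\tau$ and such
a~$P$, we can decide whether $P$ is permitted.
\end{Lem}
\begin{proof}
Let $f$ be a plain subreduction of $\p{G_\lambda,v}$ onto~$P$, and $u\in\dom f$. A path of children from $v$ to~$u$
lies in $\dom f$, and it is mapped injectively onto a chain in~$P$. Hence it has at most $k$ steps, and $u\in V(v)$.
Since $V(v)$ is downward closed in $(G_\lambda)_v$, the first assertion follows.

By translation, we may assume that $v$ is $g_{0,0}$ or~$t_{0,0}$. The poset $V(v)$ is then finite, and it is
determined, as is the correctness of~$v$, by the labels of the finitely many nodes in~$V(v)$. Thus, we can try all
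possibilities.
\end{proof}

\subsection{The cap}

We now cut the grid off at rank~$0$, wrap its first $m$ rows around a cylinder, and make the nodes of rank~$0$
definable.

\begin{Def}\label{def:capped}
Let $\lambda$ be a labelling such that $\lambda(j,n)=0$ for all $n<m$. The frame~$W_\lambda$ consists of the points
\[r,\qquad e_0,\dots,e_{m-1},\qquad g_{j,n},\ t_{j,n}\quad(j\in\ZZ,\ n\ge0),\]
where the index $j$ is read modulo~$m$ if $n<m$. Its relation is the transitive closure of those edges
from~\eqref{eq:edges} in which both second indices are nonnegative, together with
\[r<r,\qquad e_{i+1}<e_i\quad(0\le i<m-1),\qquad g_{j,0}<r,\quad g_{j,0}<e_j\quad(0\le j<m).\]
Nodes and tags have the same ranks as before, and $r,e_0,\dots,e_{m-1}$ have no rank. The \emph{cap}~$C$ consists of
these $m+1$ points and all points of rank less than~$m$.
\end{Def}

The cap is a finite generated subframe of~$W_\lambda$, and it does not depend on~$\lambda$. The only reflexive point
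of~$W_\lambda$ is~$r$. As in the grid, the listed edges other than $r<r$ form the child relation, hence $W_\lambda$ has
branching~$3$. Inspecting the children, we see that
\begin{equation}\label{eq:ext}
\text{no other point of $W_\lambda$ has the same set of successors as a point $u\in C$.}
\end{equation}
Here, a point outside~$C$ differs from~$u$ because it sees a point of rank at least $m-1$, and $u$ does not.

As in \cite[\S2]{jer}, we define variable-free formulas $\beta_u$ for $u\in C$ by induction on depth:
\[\beta_r=\dia\top\land\Box\dia\top,\qquad
\beta_u=\bigwedge_{v>u}\dia\beta_v\land\Box\bigvee_{v>u}\beta_v\quad(u\ne r).\]

\begin{Lem}\label{lem:beta}
Let $u,v\in C$.
\begin{enumerate}
\item In $W_\lambda$, the formula $\beta_u$ is true at~$u$ and nowhere else.
\item $\kiv$ proves $\beta_u\to\Box\bigvee_{w>u}\beta_w$. If $u<v$, it proves $\beta_u\to\dia\beta_v$.
\item If $u\ne v$, then $\kiv$ proves $\neg(\beta_u\land\beta_v)$.
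\end{enumerate}
\end{Lem}
\begin{proof}
(i): The claim holds for $u=r$, as every other point is or sees the dead end~$e_0$. For $u\ne r$, the induction
hypothesis shows that $\beta_u$ is true exactly at the points with the same successors as~$u$, and we
use~\eqref{eq:ext}.

(ii) holds by definition if $u\ne r$, and by transitivity if $u=r$.

(iii): We use induction on the sum of the depths of $u$ and~$v$. Assume that a point in a transitive model satisfies
$\beta_u\land\beta_v$. By~(ii), for every $u'>u$ it sees a point satisfying $\beta_{u'}\land\beta_{v'}$ for some
$v'>v$. At least one of $u,v$ is irreflexive, hence the induction hypothesis applies, and gives $u'=v'$. By symmetry,
$u$ and~$v$ have the same successors, contradicting~\eqref{eq:ext}.
\end{proof}

\subsection{The logic \texorpdfstring{$L_\tau$}{}}

Put $\theta=\bigvee_{u\in C}\beta_u$ and $\gamma=\bigvee_{j<m}\beta_{g_{j,0}}$.

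\begin{Def}\label{def:logic}
Let $\fii_\tau$ be the conjunction of the formulas
\begin{align}
\tag{A1}&\dia^+(\beta_u\land p)\to\Box^+(\beta_u\to p),\\
\tag{A2}&\theta\lor\dia^m\gamma,\\
\tag{A3}&\Box\bigl(\Box(p\lor\theta)\to p\lor\theta\bigr)\to\Box(p\lor\theta),\\
\tag{A4}&\theta\lor\alpha(P),
\end{align}
where $u$ ranges over~$C$, and $P$ ranges over the forbidden rooted posets of depth at most $k+1$ and branching at
most~$4$, up to isomorphism. We put $L_\tau=\kiv\oplus\fii_\tau$.
\end{Def}

There are only finitely many such posets~$P$, and $\fii_\tau$ is computable from~$\tau$ by Lemma~\ref{lem:local}.

\section{Upper bound}\label{sec:upper}

Throughout this section, $F$ is an arbitrary finite rooted $L_\tau$-frame. We will show that it looks like a correctly
labelled grid below the cap.

By (A1) applied at the root, each $\beta_u$ is true in at most one point of~$F$. In view of Lemma~\ref{lem:beta}, the
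points satisfying~$\theta$ therefore form a generated subframe of~$F$, which is isomorphic to a generated subframe
of~$C$. We identify the two, and denote this subframe by $F\cap C$.

\begin{Lem}\label{lem:basic}
No point of~$F$ other than~$r$ is reflexive, and $F$ has branching at most~$3$.
\end{Lem}
\begin{proof}
If $x\in F\smallsetminus C$ is reflexive, make $p$ false only at~$x$. Then $p\lor\theta$ is false only at~$x$, and (A3)
fails at~$x$. This proves the first assertion.

Assume that $x$ has four children. Then $x\notin C$. By (A2), $x$ sees a node~$g_{j,0}$, which in turn sees~$r$. Thus,
$r$ is not among the four children, and they form a poset~$P$ together with~$x$. The identity on~$P$ is a plain
subreduction of $\p{F,x}$ onto~$P$. But $P$ is forbidden by Lemma~\ref{lem:child}, hence (A4) fails at~$x$.
\end{proof}

If $x\in F$ is or sees a point satisfying~$\gamma$, let its \emph{rank} $\rho(x)$ be the largest~$n$ such that there is
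a chain $x=x_0<x_1<\dots<x_n$ with $x_n\vDash\gamma$. On $F\cap C$, this agrees with Definition~\ref{def:capped}. By
(A2), every point outside~$C$ has rank at least~$m$. Rank strictly decreases along~$<$, and every point of rank $n>0$
has a child of rank $n-1$. We call a child $y$ of~$x$ \emph{near} if it has a rank, and $\rho(y)\ge\rho(x)-k$. Children
that are not near will play no role.

\begin{Thm}\label{thm:structure}
The ranked points of~$F$ can be divided into \emph{nodes} and \emph{tags} so that the following conditions hold.
\begin{itemize}
\item[\textup{(G1)}] Each node $x$ has a \emph{position} $\pi(x)\in\ZZ/m\ZZ$. If $\rho(x)\ge1$, then $x$ has designated
children $x[1,0]$ and $x[0,1]$. They are nodes of rank $\rho(x)-1$, with positions $\pi(x)$ and $\pi(x)+1$,
respectively. If $\rho(x)\ge2$, then $x[1,0][0,1]=x[0,1][1,0]$.

By iteration, we obtain nodes $x[a,b]$ of rank $\rho(x)-a-b$ and position $\pi(x)+b$ for all $a+b\le\rho(x)$.
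\item[\textup{(G2)}] Each tag $x$ has exactly one near child, called its \emph{target}. It is a node of rank
$\rho(x)-1$.
\item[\textup{(G3)}] Each node $x$ of rank at least~$s$ has a \emph{label} $\mu(x)\in\{0,\dots,h\}$. Its near children
are exactly $x[1,0]$, $x[0,1]$, and a tag with target $x[s-\mu(x),\mu(x)]$.
\item[\textup{(G4)}] If $x$ is a node of rank at least~$m$, then $\p{\mu(x),\mu(x[1,0]),\mu(x[0,1])}\in\tau^+$.
\end{itemize}
\end{Thm}
\begin{proof}
We proceed by induction on rank. The points of rank less than~$m$ belong to~$C$, and they inherit the required
structure from it, with $\pi(g_{j,n})=j$ and all labels~$0$.

Let $x$ have rank $n\ge m$, and assume that all points of smaller rank have been dealt with. Consider the rooted poset
\[P=\{y\ge x:\text{$y$ has a rank, and }\rho(y)\ge n-k\}.\]
It is downward closed in~$F_x$. Thus, the children of a point $y\in P$ in~$P$ are just its children in~$F$ that belong
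to~$P$. All of these are near, and for $y=x$ they are all the near children. Moreover, $P$ has depth at most $k+1$ and
branching at most~$3$, and the identity on~$P$ is a plain subreduction of $\p{F,x}$ onto~$P$. As $x\nvDash\theta$, axiom
(A4) implies that $P$ is permitted. Let us fix a plain subreduction
\[f\colon\p{G_\lambda,v}\to P,\qquad f(v)=x,\]
where $v$ is a tag or a correct node.

The points of $P\smallsetminus\{x\}$ have rank at least $m-k\ge s$, and they satisfy (G1)--(G3). In particular, a tag
has at most one child in~$P$, whereas a node of rank greater than $n-k$ has at least two. By Lemma~\ref{lem:child},
\begin{equation}\label{eq:nodes}
\text{if $f(u)\ne x$ is a node of rank greater than $n-k$, then $u$ is a node.}
\end{equation}
We first show that $f$ is faithful wherever it hits a node close to~$x$.

\begin{Cl}\label{cl:rigid}
If $f(u)=y$ is a node of rank $n-1$ or $n-2$, then $u$ is a node, $\lambda(u)=\mu(y)$, and $f(u[a,b])=y[a,b]$ whenever
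$a+b\le s$.
\end{Cl}
\begin{proof}
The point $u$ is a node by~\eqref{eq:nodes}. Assume that a node $u'$ is mapped to a node $y'\ne x$ of rank at least
$n-k+2$. The distinct points $y'[1,0]$ and $y'[0,1]$ are images of children of~$u'$ by Lemma~\ref{lem:child}, and these
children are nodes by~\eqref{eq:nodes}. Hence
\begin{equation}\label{eq:pair}
\text{$f$ maps $\{u'[1,0],u'[0,1]\}$ onto $\{y'[1,0],y'[0,1]\}$.}
\end{equation}
Let us call $\{u[a,b]:a+b=i\}$ the $i$th row of~$u$, and likewise for~$y$. For $i<s$, the $i$th row of~$y$ has rank at
least $n-2-(s-1)=n-k+2$. Thus, \eqref{eq:pair} shows by induction on~$i$ that $f$ maps the $i$th row of~$u$ onto the
$i$th row of~$y$ for all $i\le s$. Both rows have $i+1$ elements, because the points $y[i-b,b]$ have distinct
positions. So $f$ is a bijection between them.

In particular, there is a permutation $\sigma$ of $\{0,\dots,s\}$ such that
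\[f(u[s-b,b])=y[s-\sigma(b),\sigma(b)].\]
By \eqref{eq:pair} for the points of row $s-1$, $\sigma$ takes consecutive numbers to consecutive numbers. Therefore
it is either the identity, or the reflection $b\mapsto s-b$.

Now consider the tag provided for~$y$ by (G3). Both the tag and its target belong to~$P$. The tag is the image of a
child of~$u$, which must be~$u^*$, as the other two children are mapped to nodes. By Lemma~\ref{lem:child} again, its
target is the image of the target of~$u^*$. This means that $\sigma(\lambda(u))=\mu(y)$. Since
$\lambda(u)+\mu(y)\le2h<s$, $\sigma$ is not the reflection. Thus, $\sigma$ is the identity, and $\lambda(u)=\mu(y)$.

Finally, a point in row $i<s$ of~$y$ is determined by its two children in row $i+1$. Using~\eqref{eq:pair}, the
equality $f(u[a,b])=y[a,b]$ follows for all rows by downward induction on~$i$.
\end{proof}

Next, $f$ cannot fold the two halves of a triangle onto each other.

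\begin{Cl}\label{cl:fold}
Let $u$ be a node such that $f(u)$ has rank $n'\in\{n,n-1\}$. If one of $u[1,0]$, $u[0,1]$ is mapped to a node of rank
$n'-1$, then both are in $\dom f$, and they are mapped to distinct points of rank $n'-1$.
\end{Cl}
\begin{proof}
Assume that $f(u[1,0])=y$ is a node of rank $n'-1$; the other case is symmetric. By Claim~\ref{cl:rigid},
$f(u[1,1])=y[0,1]$, which has rank $n'-2$. Since $u<u[0,1]<u[1,1]$, the point $u[0,1]$ is in $\dom f$, and its image has
rank $n'-1$. If the image were~$y$, Claim~\ref{cl:rigid} applied to $u[0,1]$ would give $f(u[1,1])=y[1,0]$. However,
$y[1,0]\ne y[0,1]$.
\end{proof}

\begin{Cl}\label{cl:tag}
No node is mapped to a tag of rank $n-1$.
\end{Cl}
\begin{proof}
Assume that $u$ is a node, and $f(u)$ is such a tag. Its target is a node of rank $n-2$. It is the image of a child
of~$u$, which is a node by~\eqref{eq:nodes}. By Claim~\ref{cl:fold}, $f(u)$ then sees two distinct points of rank
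$n-2$. Both are near children of~$f(u)$, contradicting (G2).
\end{proof}

We can now classify~$x$. Let $z$ be a child of~$x$ of rank $n-1$. By Lemma~\ref{lem:child}, $z$ is the image of a child
of~$v$.

\emph{Case 1: $v$ is a tag.} Then $v$ has only one child, which is a node. Hence $z$ is the only child of~$x$ in~$P$,
and it is a node by Claim~\ref{cl:tag}. We declare $x$ to be a tag, and (G2) holds.

\emph{Case 2: $v$ is a correct node.} Let $w=v[s-\lambda(v),\lambda(v)]$ be the target of~$v^*$. We claim that $z$ is
not the image of~$v^*$. If it were, its child of rank $n-2$ would have to be $f(w)$. But there is a chain of nodes
$v=v_0<v_1<\dots<v_s=w$, and it would lie in $\dom f$. This would give $\rho(x)\ge n-2+s>n$.

Thus, $z$ is the image of $v[1,0]$ or $v[0,1]$, and it is a node by Claim~\ref{cl:tag}. By Claims \ref{cl:fold}
and~\ref{cl:tag}, both $y_0=f(v[1,0])$ and $y_1=f(v[0,1])$ are defined, and they are distinct nodes of rank $n-1$.
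Claim~\ref{cl:rigid} yields
\[y_0[0,1]=f(v[1,1])=y_1[1,0],\]
and consequently $\pi(y_1)=\pi(y_0)+1$. We declare $x$ to be a node, and put
\[x[1,0]=y_0,\qquad x[0,1]=y_1,\qquad\pi(x)=\pi(y_0),\qquad\mu(x)=\lambda(v).\]
Then (G1) holds. By Claim~\ref{cl:rigid}, $\mu(y_0)=\lambda(v[1,0])$ and $\mu(y_1)=\lambda(v[0,1])$, hence (G4) follows
from the correctness of~$v$.

It remains to verify (G3). Applying Claim~\ref{cl:rigid} to $v[1,0]$, we obtain $w\in\dom f$ and
$f(w)=x[s-\mu(x),\mu(x)]$. Thus, $v^*\in\dom f$; put $y^*=f(v^*)$. We have $y^*<f(w)$, and by Lemma~\ref{lem:child},
$f(w)$ is the only child of~$y^*$ in~$P$. As $f(w)$ has rank $n-s$, it follows that $y^*$ has rank $n-s+1>n-k$. Having
only one child in~$P$, it is a tag with target~$f(w)$.

Any tag in~$P$ above $y_0$ or~$y_1$ is reached by a path of children inside~$P$. By (G2) and (G3), the last step of the
path starts in a node of rank at most $n-1$, and the tag has rank at most $n-s$. Therefore $y^*$ is above neither $y_0$
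nor~$y_1$. On the other hand, every child of~$x$ in~$P$ is one of $y_0,y_1,y^*$ by Lemma~\ref{lem:child}. Thus, these
three points are exactly the near children of~$x$.
\end{proof}

\begin{Cor}\label{cor:upper}
If $N(\tau)<\infty$, then every extension of~$L_\tau$ is tabular, of depth at most $N(\tau)+2m+2$.
\end{Cor}
\begin{proof}
Let $F$ be a finite rooted $L_\tau$-frame, and $x\in F$ a node of rank $n\ge m$. Put $c(a,b)=\mu(x[a,b])$ for
$a+b\le n-m$. All these labels are nonzero by (G4). Hence the triples that (G4) provides for $a+b<n-m$ belong
to~$\tau$, and $c$ is a $\tau$-triangle of size $n-m$.

Consequently, all nodes have rank at most $N(\tau)+m$, and by (G2), all tags have rank at most $N(\tau)+m+1$. A chain
contains at most $m$ points without a rank, so $F$ has depth at most $d=N(\tau)+2m+2$. By Lemma~\ref{lem:basic}, $F$ has
fewer than $3^d$ points. The result follows from Theorem~\ref{thm:known} and Corollary~\ref{cor:tab}.
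\end{proof}

\section{Lower bound}\label{sec:lower}

\begin{Thm}\label{thm:lower}
If there is a $\tau$-triangle of size~$N$, then $L_\tau$ has a finite rooted frame whose depth and width are greater
than~$N$. The frame has branching~$3$, and its only reflexive point is final.
\end{Thm}
\begin{proof}
Let $c$ be the triangle. Define a labelling by
\[\lambda(b,\,m+N-a-b)=c(a,b)\qquad(a,b\in\omega,\ a+b\le N),\]
and $\lambda(j,n)=0$ elsewhere. Let $F$ be the subframe of~$W_\lambda$ generated by $g_{0,m+N}$. It is finite, and it
contains the chain $\{g_{0,m+i}:i\le N\}$ and the antichain $\{g_{i,m}:i\le N\}$. The nodes of $F\smallsetminus C$ are
the $g_{b,\,m+N-a-b}$ with $a+b\le N$. All of them are correct in~$G_\lambda$: the relevant triple is in~$\tau$ if
$a+b<N$, and it is $\p{c(a,b),0,0}$ if $a+b=N$.

We check that $F$ validates the axioms. By Lemma~\ref{lem:beta}, each $\beta_u$ is true only at~$u$, which gives (A1).
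It also follows that $\theta$ defines $F\cap C$, and $\gamma$ defines the nodes of rank~$0$. The points outside~$C$ have
rank at least~$m$, whence (A2).

For (A3), assume that $p\lor\theta$ is false at some successor of a given point, and let $y$ be a maximal such
successor. Then $y\ne r$, hence $y$ is irreflexive, and it satisfies $\Box(p\lor\theta)$. Thus, the premise of (A3) is
false.

For (A4), let $v\in F\smallsetminus C$, and let $f$ be a plain subreduction of $\p{F,v}$ onto a poset~$P$ of depth at
most $k+1$. By Observation~\ref{obs:alpha}, it suffices to show that $P$ is permitted. As in Lemma~\ref{lem:local},
$\dom f$ is included in
\[V=\{u\ge v:\text{$u$ has a rank, and }\rho(u)\ge\rho(v)-k(s-1)\}.\]
The points of~$V$ have rank at least $m-k(s-1)=k+s$, so that all edges~\eqref{eq:edges} leaving them are present
in~$W_\lambda$. Their first indices range over at most $k(s-1)+2\le m$ consecutive integers, so that none of them are
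identified by reduction modulo~$m$. Hence $V$ is isomorphic to $V(\tilde v)$, where $\tilde v$ is a point
of~$G_\lambda$ with the same name as~$v$. By Lemma~\ref{lem:local}, $f$ gives a plain subreduction of
$\p{G_\lambda,\tilde v}$ onto~$P$. Since $\tilde v$ is a tag or a correct node, $P$ is permitted.
\end{proof}

\begin{Rem}
The reflexive point cannot be dispensed with. If we delete~$r$, then $g_{j,0}$ has the same successors as~$e_{j+1}$,
and the map that sends each point to its depth is a p-morphism onto an irreflexive chain. Long chains would then be
frames of the logic, regardless of the labels. This collapse is the reason why bounded depth is decidable
over~$\lgc{GL}$.
\end{Rem}

\section{Undecidability}\label{sec:undec}

\begin{Thm}\label{thm:main}
Let $L_0$ be a logic that is valid in every finite frame of branching at most~$3$ whose points are irreflexive, except
for one final point. Let $\mathcal P$ be a property of logics such that
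\begin{enumerate}
\item every tabular logic has~$\mathcal P$, and
\item every logic with~$\mathcal P$ has bounded depth or bounded width.
\end{enumerate}
Then the set $\{\fii:L_0\oplus\fii\text{ has }\mathcal P\}$ is $\Sigma^0_1$-hard. If $L_0$ is recursively enumerable,
and $\mathcal P$ is tabularity, local tabularity, bounded depth, or bounded width, then this set is
$\Sigma^0_1$-complete.
\end{Thm}
\begin{proof}
If $N(\tau)<\infty$, then $L_0\oplus\fii_\tau$ is tabular by Corollary~\ref{cor:upper}. If $N(\tau)=\infty$, the frames
from Theorem~\ref{thm:lower} validate $L_0\oplus\fii_\tau$, and they have arbitrarily large depth and width. Thus,
$L_0\oplus\fii_\tau$ has~$\mathcal P$ iff $N(\tau)<\infty$, and hardness follows from Theorem~\ref{thm:berger}.

The four named properties satisfy (i) and~(ii), using Theorem~\ref{thm:known} for local tabularity. Each of them holds
iff the logic proves some member of a fixed computable sequence of formulas; for tabularity, see \cite[\S12.1]{cz}. This
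is a $\Sigma^0_1$ condition when $L_0$ is recursively enumerable.
\end{proof}

The hypothesis on~$L_0$ holds for $\kiv$, $\lgc{K4Grz}$, and $\lgc{K4BB}_3$. In particular, we have proved
Theorem~\ref{thm:intro}.

\begin{Cor}\label{cor:bound}
There is no computable function $B$ such that $\kiv\oplus\fii$ has depth at most $B(\fii)$ whenever it is tabular. A
fortiori, there is no computable bound on the size of a finite frame that determines it.
\end{Cor}
\begin{proof}
By Corollary~\ref{cor:upper} and Theorem~\ref{thm:lower}, we would have $N(\tau)<\infty$ iff there is no
$\tau$-triangle of size $B(\fii_\tau)$. The latter is decidable.
\end{proof}

Finally, we return to the question we started with. A formula in variables and parameters is \emph{$L$-unifiable} if
some substitution for the variables, leaving the parameters fixed, turns it into a theorem of~$L$.

\begin{Cor}\label{cor:unif}
Unless $\mathrm{NP}=\mathrm{PSPACE}$, the set of formulas $\fii$ such that $(\kiv\oplus\fii)$-unifiability with two
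parameters is in~$\mathrm{NP}$ is $\Sigma^0_1$-complete.
\end{Cor}
\begin{proof}
By \cite[\S4.3 and \S5.3]{jer}, unifiability with two parameters is in~$\mathrm{NP}$ for logics of bounded depth, and
$\mathrm{PSPACE}$-hard for logics of unbounded depth. If $\mathrm{NP}\ne\mathrm{PSPACE}$, the set in question thus
consists of those~$\fii$ for which $\kiv\oplus\fii$ has bounded depth.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have shown that a finite axiomatization of a transitive logic does not effectively reveal whether the logic is
tabular, nor whether its depth or width is bounded. The decidability of tabularity over $\lgc{S4}$ and~$\lgc{GL}$ thus
does not extend to~$\kiv$. It is already lost when we add a single reflexive final point to $\lgc{GL}$-frames.

Our construction needs both kinds of final points, and we do not know whether tabularity is decidable over the serial
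logic~$\lgc{D4}$. There, any nonempty upper part of a frame can be collapsed to a point, so a rigid cap is not
available.

The frames we use have branching~$3$ and unbounded width, and the number of variables in~$\fii_\tau$ grows with~$\tau$.
We leave open whether the problem remains undecidable for branching~$2$, over a logic of fixed finite width, or for
axioms in one variable.

\begin{thebibliography}{99}

\bibitem{berger} R. Berger, \emph{The undecidability of the domino problem}, Memoirs of the American Mathematical
Society 66 (1966).

\bibitem{blok} W. J. Blok, \emph{Pretabular varieties of modal algebras}, Studia Logica 39 (1980), 101--124.

\bibitem{chag} A. V. Chagrov, \emph{Undecidable properties of extensions of provability logic I, II}, Algebra and Logic
29 (1990).

\bibitem{cs} A. V. Chagrov and V. B. Shehtman, \emph{Algorithmic aspects of propositional tense and modal logics}, in:
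Computer Science Logic 1994, Lecture Notes in Computer Science 933, Springer, 1995, 442--455.

\bibitem{cz} A. V. Chagrov and M. Zakharyaschev, \emph{Modal logic}, Oxford Logic Guides 35, Oxford University Press,
1997.

\bibitem{ct} Q. Chen and T. Takahashi, \emph{Most properties are undecidable for transitive tense logics},
arXiv:2606.31863, 2026.

\bibitem{em} L. Esakia and V. Meskhi, \emph{Five critical modal systems}, Theoria 43 (1977), 52--60.

\bibitem{fine-asc} K. Fine, \emph{An ascending chain of S4 logics}, Theoria 40 (1974), 110--116.

\bibitem{fine-k4} K. Fine, \emph{Logics containing K4. Part I}, Journal of Symbolic Logic 39 (1974), 31--42.

\bibitem{jer} E. Je\v r\'abek, \emph{Rules with parameters in modal logic II}, Annals of Pure and Applied Logic 171
(2020), 102829; arXiv:1905.13157.

\bibitem{maks72} L. L. Maksimova, \emph{Pretabular superintuitionist logics}, Algebra and Logic 11 (1972), 308--314.

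\bibitem{maks75a} L. L. Maksimova, \emph{Pretabular extensions of Lewis S4}, Algebra and Logic 14 (1975), 16--33.

\bibitem{maks75b} L. L. Maksimova, \emph{Modal logics of finite slices}, Algebra and Logic 14 (1975), 188--197.

\bibitem{seg} K. Segerberg, \emph{An essay in classical modal logic}, Filosofiska Studier 13, Uppsala University, 1971.

\bibitem{wz} F. Wolter and M. Zakharyaschev, \emph{Modal decision problems}, in: Handbook of Modal Logic, Elsevier,
2007, 427--489.

\bibitem{zakh} M. Zakharyaschev, \emph{Canonical formulas for K4. Part I: Basic results}, Journal of Symbolic Logic 57
(1992), 1377--1402.

\end{thebibliography}
\end{document}
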